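\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\cor}[1]{\langle #1\rangle}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\res}{|_{\Sigma}}

\begin{document}

\title[The optimal descendent bound for slopes]{The optimal descendent bound for slopes on the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

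\begin{abstract}
Every monomial in $\psi$-classes of degree $3g-4+n$ on $\oM_{g,n}$ defines a moving curve class on $\oM_g$, and hence a lower bound for the slopes of effective divisors. Pandharipande found the bound $60/(g+4)$ for $n=1$, and conjectured in 2008 that no monomial does better. We prove the conjecture in every genus and in a stronger form: we allow arbitrary $\kappa$-classes, replace $\delta_0$ by the total boundary, and determine when equality holds.

The proof rests on a coefficientwise inequality between third and first derivatives of the Witten--Kontsevich partition function. As applications, we obtain an explicit inequality between Weil--Petersson volumes of consecutive genera and the limiting range of all descendent bounds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of the effective cone of the moduli space $\oM_g$ of stable curves brings together three kinds of objects:
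\begin{enumerate}
\item effective divisors, which bound the cone from the inside,
\item curves moving through the general point, which bound it from the outside,
\item tautological intersection numbers, which are governed by the KdV hierarchy.
\end{enumerate}

\noindent
They are linked as follows. Let $\lambda$ be the first Chern class of the Hodge bundle, let $\delta_0,\dots,\delta_{\lfloor g/2\rfloor}$ be the boundary classes of the stack $\oM_g$, and let $\delta$ be their sum. We keep the same names for the pull-backs to $\oM_{g,n}$. Consider a monomial
\begin{equation}\label{eq:Omega}
\Omega=\psi_1^{d_1}\cdots\psi_n^{d_n},\qquad d_1+\dots+d_n=3g-4+n,
\end{equation}
in the cotangent line classes. Since the $\psi_i$ are nef, $\Omega$ meets every effective divisor non-negatively. An effective divisor of class $a\lambda-\sum b_i\delta_i$, with $a,b_i>0$, therefore satisfies
\[
\frac{a}{b_0}\;\ge\;\operatorname{sl}(\Omega):=\frac{\int_{\oM_{g,n}}\Omega\,\delta_0}{\int_{\oM_{g,n}}\Omega\,\lambda}.
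\]
We call $\operatorname{sl}(\Omega)$ a \emph{descendent bound}. The simplest one is known in closed form.

\begin{theorem}[Pandharipande \cite{Pan}]
For $n=1$ one has $\operatorname{sl}(\psi_1^{3g-3})=\dfrac{60}{g+4}$.
\end{theorem}

\noindent
Can more marked points give a better bound? Computations in low genus led to the following prediction.

\begin{conjecture}[{Pandharipande \cite[Section 4]{Pan}}]\label{conj}
For all $g,n\ge1$ and every monomial \eqref{eq:Omega},
\[
\operatorname{sl}(\Omega)\le\frac{60}{g+4}.
\]
\end{conjecture}

\noindent
In this paper we prove the conjecture and extend it to all monomials in $\psi$- and $\kappa$-classes.

\subsection{The first cases: $g=1$ and $g=2$}
In genus one $\delta_0=12\lambda$, so the conjecture holds with equality. In genus two, Mumford's relation $10\lambda=\delta_0+2\delta_1$ gives
\[
60\lambda-6\delta=6\delta_1 ,
\]
and the conjecture holds because $\delta_1$ is effective. This argument already fails in genus three, where the minimal slope of an effective divisor is $9>60/7$.

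\subsection{Statement of the results}
We use the $\kappa$-classes of Arbarello--Cornalba \cite{AC}. For a partition $\mu$ we write $\kappa_\mu=\kappa_{\mu_1}\kappa_{\mu_2}\cdots$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $g\ge2$ and let $\mu$ be a partition of $3g-4$. Then
\begin{equation}\label{eq:main}
\int_{\oM_g}\kappa_\mu\,\bigl(60\lambda-(g+4)\delta\bigr)\ge0,
\end{equation}
with equality if and only if $\mu$ has a single part.
\end{theorem}

\begin{corollary}\label{cor:main}
Let $g\ge2$, $n\ge0$, and let $\Omega$ be any monomial of degree $3g-4+n$ in the $\psi$- and $\kappa$-classes of $\oM_{g,n}$. Then $\int\Omega\lambda>0$ and
\[
\int_{\oM_{g,n}}\Omega\,\delta_0\;\le\;\int_{\oM_{g,n}}\Omega\,\delta\;\le\;\frac{60}{g+4}\int_{\oM_{g,n}}\Omega\,\lambda .
\]
In particular Conjecture \ref{conj} holds. For a monomial \eqref{eq:Omega} with all $d_i\ge2$, the conjectured inequality is strict unless $n=1$.
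\end{corollary}

Both statements follow from an inequality between intersection numbers of consecutive genera, Theorem \ref{thm:cubic}. Its simplest instance reads as follows.

\begin{proposition}\label{prop:simple}
For $g\ge1$, $k\ge0$ and every partition $\mu$,
\[
\int_{\oM_{g-1,3}}\psi_1^{k}\,\kappa_\mu\;\le\;8(k+3)\int_{\oM_{g,1}}\psi_1^{k+1}\,\kappa_\mu ,
\]
with equality when $\mu$ is empty.
\end{proposition}

\subsection{Applications of the main theorem}
The case $\kappa_\mu=\kappa_1^{3g-4}$ concerns the Weil--Petersson volumes $V_{g,n}=\int_{\oM_{g,n}}\exp(2\pi^2\kappa_1)$.

\begin{corollary}\label{cor:WP}
For every $g\ge2$,
\[
V_{g,0}>\frac{\pi^2}{15}\Bigl(V_{g-1,2}+\sum_{h=1}^{g-1}V_{h,1}V_{g-h,1}\Bigr).
\]
\end{corollary}

\noindent
Using the asymptotics of Guo--Yang--Zagier, we can also locate all the other descendent bounds.

\begin{proposition}\label{prop:range}
Let $\Omega$ run over the monomials \eqref{eq:Omega} with all $d_i\ge2$. As $g\to\infty$, the limit points of $g\cdot\operatorname{sl}(\Omega)$ form exactly the interval $[42,60]$.
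\end{proposition}

\subsection*{Plan of the paper}
Section \ref{sec:known} reviews earlier work and states the results that we use. In Section \ref{sec:virasoro} we rewrite the Virasoro constraints in a basis adapted to $\kappa$-classes. Section \ref{sec:cubic} proves the cubic inequality, and Section \ref{sec:proof} deduces the main theorem. Section \ref{sec:app} contains the applications. The appendix tabulates the case $g=3$.

\section{Known bounds and recursions}\label{sec:known}

Lower bounds for slopes were also obtained from covers of the line by Harris and Morrison \cite{HM}, and from Teichm\"uller curves by Chen \cite{Chen}; see \cite{CFM} for a survey. A related approach of Farkas through Weil--Petersson volumes is mentioned in \cite{Pan}. Schmitt \cite{Sch} and Liu--Xu \cite{LX26} prove balancing inequalities among tautological numbers of a fixed genus, using Hodge index theorems. Aggarwal \cite{Agg} and Guo--Yang--Zagier \cite{GYZ} prove uniform estimates by propagating inequalities along the Virasoro recursion. We follow this last strategy, but apply it to differences of intersection numbers.

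\subsection{Bakker--Grushevsky theorem}
Bakker and Grushevsky \cite{BG} recently proved that the minimal slope of an effective divisor on $\oM_g$ has order $(\log g)^{-2}$. For large $g$ the class $60\lambda-(g+4)\delta$ is thus not pseudoeffective, so \eqref{eq:main} cannot be explained by an effective divisor. Together with Corollary \ref{cor:main}, their result shows that all monomials in $\psi$- and $\kappa$-classes miss the true slope by an unbounded factor. It is not used in our proofs.

\subsection{Witten--Kontsevich theorem}
Write $\cor{\tau_{d_1}\cdots\tau_{d_n}}_g=\int_{\oM_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}$, and set
\[
F=\sum_{g\ge0}\Bigl\langle\exp\sum_{d\ge0}t_d\tau_d\Bigr\rangle_g,\qquad Z=e^F .
\]
We use the variables $x_{2d+1}=t_d/(2d+1)!!$ and the derivatives $\partial_a=\partial/\partial x_a$. \emph{Indices of $x$ and $\partial$ are always odd and positive}, except that we set $\partial_a=0$ for $a<0$. In the form given by Dijkgraaf--Verlinde--Verlinde \cite{DVV}, the theorem of Witten and Kontsevich \cite{Wit,Kon} states that $L_nZ=0$ for $n\ge-1$, where
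\begin{equation}\label{eq:Ln}
L_n=-\partial_{2n+3}+\sum_a a\,x_a\partial_{a+2n}+\frac12\sum_{i+j=2n}\partial_i\partial_j+\one_{n=-1}\frac{x_1^2}{2}+\one_{n=0}\frac18 .
\end{equation}
We also use the evaluation $\cor{\tau_{3g-2}}_g=1/(24^g g!)$.

\subsection{Kaufmann--Manin--Zagier formula}
Define polynomials $c_k$, $h_k$ in $s=(s_1,s_2,\dots)$ by
\[
\sum_{k\ge0}c_kw^k=\exp\Bigl(-\sum_{l\ge1}s_lw^l\Bigr),\qquad
\sum_{k\ge0}h_kw^k=\exp\Bigl(\sum_{l\ge1}s_lw^l\Bigr),
\]
and let $\Sigma$ be the locus $t_0=t_1=0$, $t_{k+1}=-c_k(s)$ for $k\ge1$. Then by \cite{KMZ,MaZ},
\begin{equation}\label{eq:KMZ}
\frac{\partial^nF}{\partial t_{d_1}\cdots\partial t_{d_n}}\Big|_{\Sigma}
=\sum_{g:\;2g-2+n>0}\int_{\oM_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}\,e^{\sum_l s_l\kappa_l}.
\end{equation}
The Virasoro constraints for these series were studied by Mulase--Safnuk \cite{MS} and Liu--Xu \cite{LX09}. Alexandrov \cite{Ale} expresses the shift to $\Sigma$ as a change of local coordinate. The coordinate $\eta$ below is of this kind.

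\subsection{Guo--Yang--Zagier asymptotics}
The following special case of \cite[Theorem 2]{GYZ} is used only for Proposition \ref{prop:range}. Put $\chi=2g-2+n$. Uniformly over all $n$ and all $(d_1,\dots,d_n)$ of sum $3g-3+n$ with at most two zero entries,
\begin{equation}\label{eq:GYZ}
\cor{\tau_{d_1}\cdots\tau_{d_n}}_g=\frac{3^\chi(\chi-1)!}{\pi\,4^g\prod_i(2d_i+1)!!}\bigl(1+O(g^{-1/2})\bigr).
\end{equation}

\section{Virasoro constraints in the presence of $\kappa$-classes}\label{sec:virasoro}

The polynomials $c_k$ have coefficients of both signs, so the constraints \eqref{eq:Ln} do not visibly preserve positivity on $\Sigma$. In this section we find a basis of derivatives in which they do. Inequalities between power series in $s$ are always meant coefficientwise.

\subsection{Symbols, operators and levels}
Let $R=\mathbb Q[s]$, with $\deg s_l=l$, and let $R_+$ be the set of polynomials with non-negative coefficients. Let $E=\sum_l l\,s_l\partial_{s_l}$ be the degree operator. We introduce a variable $z$ and put
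\[
\theta=z\frac{\partial}{\partial z},\qquad d=z^{-2}\theta,\qquad I=\theta^{-1},
\]
where $I$ acts on power series without constant term.

Give $z$, $\partial_a$ and $s_l$ the \emph{weights} $1$, $a$ and $-2l$. A \emph{symbol} is an odd Laurent series $f=\sum_af_az^a$ over $R$, and we write $\partial[f]=\sum_af_a\partial_a$. An \emph{operator} is a possibly infinite $R$-linear combination of monomials in the $\partial_a$. All our symbols and operators are homogeneous for the weight, so infinite sums converge $s$-adically. For an operator $P$ set
\[
\Phi_P=Z^{-1}PZ\in\mathbb Q[[s,x]],\qquad\cor P=\Phi_P\res\in\mathbb Q[[s]].
\]
Derivatives in $x$ are taken before restricting to $\Sigma$, and they do not act on $s$. Note that
\begin{equation}\label{eq:leibniz}
\Phi_{\partial_jP}=\partial_jΦ_P+\Phi_{\partial_j}\Phi_P .
\end{equation}

A derivation $X$ of $R((z))$ that preserves $R$ and parity acts on operators by $X\partial[f]=\partial[Xf]$ and the Leibniz rule. We write $P'$ for the derivative of $P$ with respect to the variable $\partial_1$.

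\begin{definition}
If $P$ has weight $N$, the part of degree $D$ of $\partial_{j_1}\cdots\partial_{j_k}\Phi_P\res$ has \emph{level} $N+j_1+\dots+j_k+2D$.
\end{definition}

\noindent
Levels add in products, and they are positive if $P$ has no constant term. Multiplying $P$ by a monomial in $s$ raises degrees but preserves levels.

\subsection{The coordinate $\eta$}
For $\nu\ge0$ define
\[
Y_\nu=\sum_{k\ge0}\frac{c_k\,z^{2k+2\nu+1}}{(2k+2\nu+1)!!}.
\]
The definitions of $c_k$ and $h_k$ give
\begin{equation}\label{eq:Y1}
\partial_{s_l}Y_\nu=-Y_{\nu+l},\qquad dY_{\nu+1}=Y_\nu,\qquad z^{2\nu+1}=(2\nu+1)!!\sum_{k\ge0}h_kY_{\nu+k}.
\end{equation}
By homogeneity we also have
\begin{equation}\label{eq:Y2}
z^2Y_\nu=\theta Y_{\nu+1}=(2\nu+3)Y_{\nu+1}-2\sum_{l\ge1}l\,s_lY_{\nu+l+1}.
\end{equation}
Set
\[
\eta=(3Y_1)^{1/3}=z+O(z^3),\qquad v_m=\frac{Y_{m+1}}{z^2Y_0}=\sum_{n\ge m}v_{m,n}z^{2n}\quad(m\ge1).
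\]
We write $f\succeq0$ if the expansion of $f$ \emph{in powers of $\eta$} has coefficients in $R_+$.

\begin{lemma}\label{lem:pos}
\leavevmode
\begin{enumerate}
\item The polynomial $v_{m,n}$ is homogeneous of degree $n-m$, and every monomial of that degree has a strictly positive coefficient in it.
\item We have $z\succeq\eta$, and $Y_\nu\succeq0$ for $\nu\ge1$. If $f\succeq0$ has no constant term, then $If\succeq0$.
\item For $f\succeq0$ and integers $q,a\ge1$,
\begin{equation}\label{eq:I}
I(z^qf)\preceq\frac1q\,z^qf,\qquad\qquad z^q\eta^a\preceq(a+q)\,I(z^q\eta^a).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\nu_0$ and put $r_\nu=Y_\nu/Y_{\nu_0}$. Then $r_{\nu_0}=1$, and \eqref{eq:Y2} reads
\[
(2\nu+3)\,r_{\nu+1}=z^2r_\nu+2\sum_l l\,s_l\,r_{\nu+l+1}.
\]
Induct on the degree in $s$, and then on $\nu$. For $\nu>\nu_0$ we find that every monomial in $s$ occurs in $r_\nu$ with a positive coefficient, multiplied by the power of $z$ dictated by the weight. Taking $\nu_0=0$ proves (1).

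Taking $\nu_0=1$ shows that
\[
\theta\log(z/\eta)=\frac23\sum_l l\,s_l\,\frac{Y_{l+1}}{Y_1}
\]
lies in $z^2R_+[[z]]$. Hence $z=\eta\,e^{\varphi(z)}$ with $\varphi\in z^2R_+[[z]]$. Iterating this equation gives $\log(z/\eta)\succeq0$. It follows that $z\succeq\eta$ and $\rho:=\eta\partial_\eta\log z\succeq1$. Now $\eta\partial_\eta(If)=\rho f$, so $I$ preserves positivity. Since $Y_1=\eta^3/3$ and $Y_{\nu+1}=I(z^2Y_\nu)$, this proves (2).

For (3), apply $\eta\partial_\eta$ to both sides. The two claims become $z^q\eta\partial_\eta f\succeq0$ and $(a+q\rho)z^q\eta^a\preceq(a+q)\rho z^q\eta^a$, which are clear.
\end{proof}

\begin{definition}
The \emph{basic symbols} are $z,\eta^3,\eta^5,\eta^7,\dots$. A symbol is \emph{admissible} if it is an $R_+$-combination of basic symbols.
\end{definition}

\noindent
Every symbol $f\succeq0$ divisible by $z^3$ is admissible. In particular, so are all $z^a$ with $a$ odd and positive, and all $Y_\nu$ with $\nu\ge1$.

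\subsection{The linearised constraints}
On $\Sigma$, the first-order part of $L_n$ equals $-\partial[z^{2n+2}Y_0]$. Moreover,
\[
[P,L_n]=(z^{2n}\theta)P+\one_{n=-1}\bigl(x_1P'+\tfrac12P''\bigr).
\]
Expanding $PL_nZ-\Phi_PL_nZ=0$ and restricting to $\Sigma$, we obtain for $n\ge-1$
\begin{equation}\label{eq:lin}
\partial[z^{2n+2}Y_0]\,\Phi_P\res=\cor{(z^{2n}\theta)P}+\tfrac12\one_{n=-1}\cor{P''}+B_n(P),
\end{equation}
where
\[
B_n(P)=\sum_{i+j=2n}\Bigl(\tfrac12\,\partial_i\partial_j\Phi_P\res+\cor{\partial_i}\,\partial_j\Phi_P\res\Bigr).
\]
This sum is empty for $n\le0$. Along $\Sigma$ we have $\partial t_{k+1}/\partial s_m=c_{k-m}$, so the chain rule gives
\begin{equation}\label{eq:chain}
\partial[Y_{m+1}]\,\Phi_P\res=\partial_{s_m}\cor P-\cor{\partial_{s_m}P}\qquad(m\ge1).
\end{equation}

\subsection{String and dilaton equations}
The cases $n=-1,0$ of \eqref{eq:lin} allow us to remove any extra derivative. With the conventions $\partial_{s_0}=\frac23E$ and $\partial_{s_{-1}}=0$, define for odd $j\ge1$
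\[
W_j=j!!\sum_{k\ge0}h_k\,\partial_{s_{k+(j-3)/2}},\qquad
J_j=-W_j+\one_{j=3}\,\theta+\one_{j=1}\Bigl(d+\frac{s_1}3\theta\Bigr).
\]
The vector fields $W_j$ have coefficients in $R_+$. \emph{On operators, $J_1P$ denotes the action of the derivation $J_1$ plus the term $\frac12P''$.}

\begin{lemma}\label{lem:insert}
We have
\begin{equation}\label{eq:Jbasic}
J_j\eta^a=a\,z^j\eta^{a-3},\qquad J_jz=\one_{j=3}\,z+\one_{j=1}\Bigl(z^{-1}+\frac{s_1}3z\Bigr),
\end{equation}
and for every operator $P$,
\begin{align}
\partial_j\Phi_P\res&=W_j\cor P+\cor{J_jP},\label{eq:ins1}\\
\partial_i\partial_j\Phi_P\res&=W_i\bigl(\partial_j\Phi_P\res\bigr)+\partial_j\Phi_{J_iP}\res+\partial[J_iz^j]\Phi_P\res+\one_{i=j=1}\cor{P'}.\label{eq:ins2}
\end{align}
In both formulae, level $\ell$ on the left is expressed through level $\ell-3$ of the series on the right.
\end{lemma}

\begin{proof}
We have $dY_1=Y_0$, $(\frac13\theta-\partial_{s_0})Y_1=Y_1$ and $-\partial_{s_l}Y_1=Y_{l+1}$ for $l\geq 1$. The last identity of \eqref{eq:Y1} then gives $J_jY_1=z^j$, and \eqref{eq:Jbasic} follows.

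By \eqref{eq:Y2} we have $3Y_1=z^2Y_0+2\sum l\,s_lY_{l+1}$. Hence \eqref{eq:lin} and \eqref{eq:chain} give
\[
\partial[Y_0]\Phi_P\res=\cor{dP+\tfrac12P''},\qquad
\partial[Y_1]\Phi_P\res=\partial_{s_0}\cor P+\cor{(\tfrac13\theta-\partial_{s_0})P}.
\]
Expanding $z^j$ in the $Y_\nu$ yields \eqref{eq:ins1}. For \eqref{eq:ins2}, differentiate \eqref{eq:leibniz}, apply \eqref{eq:ins1} to the operators $\partial_jP$, $\partial_j$ and $P$, and use
\[
J_i(\partial_jP)=\partial[J_iz^j]P+\partial_j\,J_iP+\one_{i=j=1}P'.
\]
Finally, $W_j$ lowers degrees by $(j-3)/2$ and $J_j$ raises weights by $j-3$. This gives the statement on levels.
\end{proof}

\subsection{The higher constraints}
Set $\cD_m=\partial_{s_m}+v_m\theta$ for $m\ge1$.

\begin{lemma}\label{lem:rec}
We have $\cD_m\eta=0$ and $\cD_mz=v_mz$. For every operator $P$,
\begin{equation}\label{eq:rec}
\partial_{s_m}\cor P=\cor{\cD_mP}+\sum_{n\ge m}v_{m,n}\,B_n(P).
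\end{equation}
\end{lemma}

\begin{proof}
We have $\cD_mY_1=-Y_{m+1}+v_mz^2Y_0=0$. For \eqref{eq:rec}, substitute $Y_{m+1}=\sum_nv_{m,n}z^{2n+2}Y_0$ in \eqref{eq:chain} and use \eqref{eq:lin}.
\end{proof}

\noindent
Thus $\cD_m$ sends basic symbols to admissible ones. So does $J_j$, up to the term $z^{-1}$, which $\partial[\,\cdot\,]$ ignores. This is the reason for working with $\eta$.

\section{The cubic inequality}\label{sec:cubic}

For odd $b,c\ge1$ define
\[
\beta_{b,c}=\begin{cases}12&\text{if }b=c=1,\\16&\text{if exactly one of $b,c$ equals }1,\\24&\text{if }b,c\ge3,\end{cases}
\]
and
\[
P_{f;b,c}=\partial\bigl[(4+\beta_{b,c}I)(z^{b+c}f)\bigr]-\partial[f]\,\partial_b\,\partial_c .
\]

\begin{theorem}\label{thm:cubic}
For every admissible symbol $f$ and all odd $b,c\ge1$, we have $\cor{\partial[f]}\ge0$ and $\cor{P_{f;b,c}}\ge0$.
\end{theorem}

The proof is an induction based on \eqref{eq:rec}. The only terms of $B_n$ which may be negative are those where $\partial_1$ acts on $\Phi_P$. We control them with slightly larger operators, and show that the loss is covered by a surplus in $\cD_mP$.

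\subsection{Three cones of operators}
If $b=1$ or $c=1$, put $\varepsilon_{b,c}=0$. Otherwise put $\varepsilon_{b,c}=12(\one_{b\ge5}+\one_{c\ge5})$. Both $\beta_{b,c}$ and $\varepsilon_{b,c}$ are non-decreasing in $b$ and in $c$. For $r=0,1,2$ define
\begin{gather*}
\gamma^{(r)}_{b,c}(\theta)=4+\frac{\beta_{b,c}}\theta+\varepsilon_{b,c}\Bigl(\frac1{\theta-2r}-\frac1\theta\Bigr),\\
P^{(r)}_{f;b,c}=\partial\bigl[\gamma^{(r)}_{b,c}(\theta)(z^{b+c}f)\bigr]-\partial[f]\,\partial_b\,\partial_c .
\end{gather*}
Thus $P^{(r)}_{f;b,c}=P_{f;b,c}$ if $r=0$ or $\varepsilon_{b,c}=0$, while $\varepsilon_{b,c}\ne0$ forces $b+c\ge8$. Since $(\theta-k)^{-1}=z^kIz^{-k}$, Lemma \ref{lem:pos} shows that
\begin{equation}\label{eq:resolvent}
\Bigl(\frac1{\theta-2r}-\frac1{\theta-2r+2}\Bigr)(z^qf)=\frac{2}{(\theta-2r+2)(\theta-2r)}(z^qf)\succeq0
\end{equation}
for $r=1,2$, $q\ge6$ and $f\succeq0$.

\begin{definition}
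The cone $\cK_r$ consists of the $R_+$-combinations of the following \emph{basic operators}: the $\partial[f]$ with $f$ basic, the $P^{(r)}_{\eta^a;b,c}$ with $a\ge3$, and $P_{z;1,1}=8\partial_3-\partial_1^3$.
\end{definition}

\begin{lemma}\label{lem:cones}
\leavevmode
\begin{enumerate}
\item We have $\cK_2\subset\cK_1\subset\cK_0$, and $P^{(r)}_{f;b,c}\in\cK_r$ for every admissible $f$.
\item If $P$ is basic in $\cK_r$ and $j\ge3$, then $J_jP\in\cK_r$.
\item If $P$ is basic in $\cK_r$ and $r\ge1$, then $J_1P\in\cK_{r-1}$. For $P=P_{f;1,1}$ we even have $J_1P-7\partial[f]\in\cK_{r-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusions follow from \eqref{eq:resolvent}. By linearity and symmetry, it remains to treat $P^{(r)}_{z;b,c}$ with $b\ge3$. This operator equals $P^{(r)}_{z^b;1,c}$ plus a non-negative multiple of $\partial_{b+c+1}$, and $z^b$ is an $R_+$-combination of the $\eta^a$ with $a\ge3$.

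(2) For $j\ge3$ the derivation $J_j$ commutes with $\theta$, so the claim follows from \eqref{eq:Jbasic}.

(3) For $P=\partial[f]$ use \eqref{eq:Jbasic}. For $P=P_{z;1,1}$ one finds $J_1P=s_1P+21\partial_1$. Now let $P=P^{(r)}_{\eta^a;b,c}$, and put
\[
y=z^{b+c}\eta^a,\qquad u=z^{-2}y,\qquad \tilde f=a\,z\,\eta^{a-3}+\tfrac13(b+c)s_1\eta^a .
\]
The symbol $\tilde f$ is admissible, and $J_1y=z^{b+c}\tilde f+(b+c)u$. Write $J_1=d+K$. The derivation $K$ commutes with $\theta$, and $Ky\in z^{b+c}R_+[[\eta]]$, because
\[
Kz=\tfrac13s_1z,\qquad K\eta^a=a\eta^{a-3}(z-Y_0)=a\eta^{a-3}\sum_{k\ge1}h_kY_k .
\]
On the other hand $d\,\gamma(\theta)=\gamma(\theta+2)\,d$ for any multiplier $\gamma$, and $dy=(\theta+2)u$. Therefore
\[
\bigl(\gamma^{(r)}_{b,c}(\theta+2)-\gamma^{(r-1)}_{b,c}(\theta)\bigr)dy=-2(\beta_{b,c}-\varepsilon_{b,c})\,Iu .
\]
With the convention that $P$, $\gamma$ and $\beta$ vanish when an index equals $-1$, we obtain
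\[
J_1P=P^{(r-1)}_{\tilde f;b,c}+b\,P^{(r-1)}_{\eta^a;b-2,c}+c\,P^{(r-1)}_{\eta^a;b,c-2}
+\partial\bigl[(\gamma^{(r)}_{b,c}-\gamma^{(r-1)}_{b,c})Ky\bigr]+\partial[e],
\]
where
\[
e=-2(\beta_{b,c}-\varepsilon_{b,c})Iu+b\bigl(\gamma^{(r-1)}_{b,c}-\gamma^{(r-1)}_{b-2,c}\bigr)u+c\bigl(\gamma^{(r-1)}_{b,c}-\gamma^{(r-1)}_{b,c-2}\bigr)u-\one_{b=c=1}\,u .
\]
The last term of $e$ comes from $\frac12P''$. The first four terms of $J_1P$ lie in $\cK_{r-1}$, by (1) and \eqref{eq:resolvent}.

In the two differences occurring in $e$, the contribution of $\varepsilon$ is $\succeq0$ by \eqref{eq:resolvent}. Dropping it, we find the following lower bounds for $e$.
\[
\begin{array}{c|cccccc}
(b,c)&(1,1)&(1,3)&(1,\ge5)&(3,3)&(3,\ge5)&(\ge5,\ge5)\\\hline
e\succeq&7u&4u-4Iu&4u-16Iu&0&0&0
\end{array}
\]
For $b=1$ and $c\ge3$ we have $Iu\preceq u/(c-1)$ by \eqref{eq:I}. Hence $e\succeq0$ in every case. For $b=c=1$ we have $u=\eta^a$, which gives the last assertion.
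\end{proof}

\subsection{Setting up the induction}
By Lemma \ref{lem:cones}(1), it suffices to prove $\cor P\ge0$ for the basic operators $P$ of $\cK_0$. We induct on the pair $(\ell,D)$, consisting of the level and the degree, in lexicographic order. By $R$-linearity the induction hypothesis holds for all of $\cK_0$.

Fix $(\ell,D)$. By Lemmas \ref{lem:insert} and \ref{lem:cones}, applied to basic operators and extended by linearity, the following hold \emph{in all levels up to $\ell$}.
\begin{enumerate}
\item[(H1)] Suppose that $P\in\cK_0$ and $j\ge3$, or that $P\in\cK_1$ and $j=1$. Then $\partial_j\Phi_P\res\ge0$, and $\partial_i\partial_j\Phi_P\res\ge0$ for all $i\ge3$.
\item[(H2)] If $P$ is basic in $\cK_2$, then $\partial_1^2\Phi_P\res\ge\partial_1\Phi_{J_1P}\res+\cor{P'}\ge\cor{P'}$.
\end{enumerate}
In (H2) the level refers to the left-hand side. For admissible $f$, the operator $\partial[f]$ lies in $\cK_2$ and $\partial[f]'\in R_+$. So we also have, in the same levels:
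\begin{enumerate}
\item[(H3)] For admissible $f$, all terms in the expansions of $\cor{\partial[f]\partial_j}$ and $\cor{\partial[f]\partial_i\partial_j}$ by \eqref{eq:leibniz} are non-negative.
\end{enumerate}

\subsection{The case $D=0$}
At $s=0$ we have $\eta=z$ and $x=0$. Let $U_{a_1,\dots,a_k}$ be the constant term of $\cor{\partial_{a_1}\cdots\partial_{a_k}}$, and write $N=\ell$. The number $U_N$ is non-negative by the one-point formula. We must show that
\begin{equation}\label{eq:base}
U_{a,b,c}\le\Bigl(4+\frac\beta N\Bigr)U_N\qquad(a+b+c=N),
\end{equation}
where $\beta$ is $24$, $16$ or $12$ according as none, one or at least two of the indices equal $1$.

For dimension reasons both sides vanish unless $N\equiv3\pmod6$. For $N=3$ we have $U_{1,1,1}=1=8U_3$. Assume now $N\ge9$ and put $M=N-6$. The one-point formula gives
\begin{equation}\label{eq:onepoint}
\Bigl(4+\frac{12}N\Bigr)U_N=(M+4)(M+2)\,U_M .
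\end{equation}
At the origin, for a monomial $Q$ in the $\partial_a$, the equation $QL_nZ=0$ reads
\begin{equation}\label{eq:DVV}
\cor{\partial_{2n+3}Q}=\cor{(z^{2n}\theta)Q}+\frac12\sum_{i+j=2n}\cor{\partial_i\partial_jQ}+\frac{\one_{n=-1}}2\cor{Q''}+\frac{\one_{n=0}}8\cor Q .
\end{equation}
Let $q_N$ be the maximum of $U_{i,j}$ over $i,j\ge3$ with $i+j=N-3$.

\begin{lemma}\label{lem:origin}
Let $N\equiv3\pmod6$, $N\ge9$, and assume that Theorem \ref{thm:cubic} holds in levels below $N$.
\begin{enumerate}
\item Let $a,b,c\ge3$ have sum $N$. Then $U_{a,b,c}\le Nq_N$. If $b\ge2c$, then $U_{a,b,c}\le(N-1)q_N$.
\item We have $(N-1)\,q_N\le(4+16/N)\,U_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $c\le b$. Apply \eqref{eq:DVV} to the index $c$. For $c=3$ we get $U_{a,b,3}=(N-3+\frac18)U_{a,b}$, which suffices. For $c\ge5$ we get
\[
U_{a,b,c}=a\,U_{a+c-3,b}+b\,U_{a,b+c-3}+\frac12\sum_{i+j=c-3}U_{a,b,i,j}.
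\]
By \eqref{eq:leibniz} and (H1) in level $N-3$, the constant term of $\cor{\partial_aP_{z^b;i,j}}$ is non-negative. Each of the $(c-3)/2$ terms $U_{a,b,i,j}$ is therefore at most $\bigl(4+\frac{24}{b+c-3}\bigr)U_{a,b+c-3}$. Hence
\[
U_{a,b,c}\le\Bigl(N-3+\frac{6(c-3)}{b+c-3}\Bigr)q_N .
\]
The fraction is at most $3$, and it is at most $2$ if $b\ge2c$.

(2) We induct on $N$. By \eqref{eq:onepoint},
\[
\Bigl(4+\frac{16}N\Bigr)U_N=\frac{(M+10)(M+4)(M+2)}{M+9}\,U_M\ge(M^2+7M+5)\,U_M .
\]
It is thus enough to prove $(M+5)U_{i,j}\le(M^2+7M+5)U_M$ for $3\le i\le j$ with $i+j=M+3$. For $i=3$ this follows from $U_{3,M}=(M+\frac18)U_M$. For $i\ge5$ we have $M\ge9$ and
\[
U_{i,j}=j\,U_M+\frac12\sum_{a+c=i-3}U_{a,j,c}.
\]
Every term $U_{a,j,c}$ is at most $(4+16/M)U_M$. If $\min(a,c)=1$, this is \eqref{eq:base} in level $M$. Otherwise it follows from (1) and (2) for $M$, since $j\ge2\min(a,c)$. As $2(i-3)\le M-3$, we get
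\[
U_{i,j}\le\Bigl(M+\frac{4(i-3)}M\Bigr)U_M\le\Bigl(M+2-\frac6M\Bigr)U_M .
\]
Finally, $(M+5)(M+2-6/M)=M^2+7M+4-30/M$.
\end{proof}

We now prove \eqref{eq:base}, using \eqref{eq:DVV} with $n=-1,0$ in the first three cases.
\begin{itemize}
\item We have $U_{1,1,N-2}=(M+4)(M+2)U_M$. By \eqref{eq:onepoint}, this gives \emph{equality} with $\beta=12$.
\item We have $U_{1,3,N-4}=(M+3+\frac18)(M+2)U_M$, which is smaller.
\item For $a,b\ge5$ we have $U_{1,a,b}=aU_{a-2,b}+bU_{a,b-2}\le(N-1)q_N\le(4+16/N)U_N$.
\item For $a,b,c\ge3$ we have $U_{a,b,c}\le Nq_N\le\frac{4(N+4)}{N-1}U_N\le(4+24/N)U_N$.
\end{itemize}

\subsection{The case $D>0$}\label{sec:step}
Let $P$ be basic in $\cK_0$, of weight $N=\ell-2D$. It suffices to show that the right-hand side of \eqref{eq:rec} is non-negative in degree $D-m$, for $1\le m\le D$. The relevant parts of $\cor{\cD_mP}$ and $B_n(P)$ have level $\ell$, and degrees $D-m$ and $D-n$ respectively. In these degrees we may therefore use both the induction hypothesis and (H1)--(H3).

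If $P=\partial[f]$, then $\cD_mP\in\cK_0$ and $B_n(P)\ge0$, so we are done. Let $P=P_{f;b,c}$ and $y=z^{b+c}f$. Since $\cD_mIy=I\cD_my+I\bigl((\theta v_m)y\bigr)$, we have
\begin{equation}\label{eq:DP}
\cD_mP=P_{\cD_mf;b,c}+\sum_{n\ge m}v_{m,n}\Bigl(b\,P_{f;b+2n,c}+c\,P_{f;b,c+2n}+\sigma_n\,\partial[I(z^{2n}y)]\Bigr),
\end{equation}
where
\[
\sigma_n=2n\beta_{b,c}-b(\beta_{b+2n,c}-\beta_{b,c})-c(\beta_{b,c+2n}-\beta_{b,c}).
\]
Explicitly, $\sigma_n$ equals $24n-8$, $32n-8$ or $48n$ when $\beta_{b,c}$ equals $12$, $16$ or $24$. All terms of \eqref{eq:DP} thus lie in $\cK_0$. Put $S_n=\cor{\partial[I(z^{2n}y)]}$. It remains to prove that, in degree $D-n$,
\begin{equation}\label{eq:goal}
B_n(P)+\sigma_nS_n\ge0 .
\end{equation}
All inequalities below are meant in this degree. If $b=1$ or $c=1$, then $P$ is basic in $\cK_2$, so (H1) gives $B_n(P)\ge0$ for $n\ge2$. In the first two cases below we may therefore take $n=1$.

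\subsubsection*{First case: $b=c=1$}
Here $P'=-k\,\partial[f]\partial_1$ with $k=2$ or $3$. Lemma \ref{lem:cones}(3), together with \eqref{eq:ins1}, (H1) and (H2), gives
\[
\partial_1\Phi_P\res\ge7\cor{\partial[f]},\qquad
\partial_1^2\Phi_P\res\ge7\,\partial_1\Phi_{\partial[f]}\res-3\cor{\partial[f]\partial_1}.
\]
By \eqref{eq:leibniz} and (H3) we conclude that $B_1(P)\ge2\cor{\partial[f]\partial_1}\ge0$.

\subsubsection*{Second case: $b=1$ and $c\ge3$}
Here $f=\eta^a$ and $N=a+c+1$. By (H1) and (H2),
\[
B_1(P)\ge\tfrac12\cor{P'}=-\tfrac12\cor{\partial[\eta^a]\partial_c}.
\]
Let $Q$ be either $\partial[\eta^a]\partial_{c+2}$ or $\partial[\eta^{a+2}]\partial_c$. By \eqref{eq:leibniz}, \eqref{eq:ins1} and (H3), we have $\cor{\partial_1Q}\ge\cor{J_1Q}$. Using \eqref{eq:Jbasic} and $z\succeq\eta$, we get
\[
\cor{\partial[\eta^a]\partial_1\partial_{c+2}}\ge(c+2)\cor{\partial[\eta^a]\partial_c},\qquad
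\cor{\partial[\eta^{a+2}]\partial_1\partial_c}\ge(a+2)\cor{\partial[\eta^a]\partial_c}.
\]
By the induction hypothesis and $\eta^2y\preceq z^2y$, both left-hand sides are at most $\cor{\partial[(4+16I)(z^2y)]}$. By \eqref{eq:I} this is at most $(4N+24)S_1$. Since $\max(a,c)+2\ge(N+3)/2$, we obtain
\[
B_1(P)\ge-\frac{4N+24}{N+3}\,S_1\ge-8S_1 .
\]
As $\sigma_1=24$, this proves \eqref{eq:goal}. The case $b\ge3$, $c=1$ is symmetric.

\subsubsection*{Third case: $b,c\ge3$}
Put $q=b+c$ and $\varepsilon=\varepsilon_{b,c}$. For $r=1,2$ write
\[
P=P^{(r)}_{f;b,c}-\partial[y_r],\qquad y_r=\frac{2r\varepsilon}{\theta(\theta-2r)}\,y\succeq0 .
\]
None of these operators involves $\partial_1$. The terms of $B_n(P)$ in which $\partial_1$ does not act on $\Phi_P$ are non-negative by (H1). In the remaining terms we use the decomposition above, with $r=1$ if $n\ge2$ and $r=2$ if $n=1$. By (H1)--(H3),
\[
B_n(P)\ge-\cor{\partial[y_1]\partial_1\partial_{2n-1}}\quad(n\ge2),\qquad\quad B_1(P)\ge-\tfrac12\cor{\partial[y_2]\partial_1^2}.
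\]
The induction hypothesis bounds these brackets by $\cor{\partial[(4+\beta I)(z^{2n}y_r)]}$, with $\beta=16$ and $\beta=12$ respectively. By \eqref{eq:I},
\[
\theta y_r\preceq\frac{2r\varepsilon}{q-2r}\,y,\qquad y_r\preceq\frac{2r\varepsilon}{q(q-2r)}\,y,
\]
and therefore
\[
(4+\beta I)(z^{2n}y_r)=I\bigl(z^{2n}(4\theta+8n+\beta)y_r\bigr)\preceq\frac{2r\varepsilon\,(4q+8n+\beta)}{q(q-2r)}\,I(z^{2n}y).
\]
The coefficient on the right decreases with $q$. There are three possibilities: $\varepsilon=0$; or $\varepsilon=12$ and $q\ge8$; or $\varepsilon=24$ and $q\ge10$. For $n\ge2$ we find
\[
B_n(P)\ge-(48+8n)S_n\ge-48n\,S_n .
\]
For $n=1$ we find
\[
B_1(P)\ge-\frac{8\varepsilon(q+5)}{q(q-4)}\,S_1\ge-48\,S_1,
\]
since the fraction is at most $0$, $39$ and $48$ in the three possibilities. As $\sigma_n=48n$, this proves \eqref{eq:goal} and completes the proof of Theorem \ref{thm:cubic}. \qed

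\section{Proof of the conjecture}\label{sec:proof}

\subsection{Monomials in $\kappa$-classes}
Put $\mathcal F=F\res$ and $\Delta=\frac12\cor{\partial_1^2}$. The $\kappa$-classes restrict additively to the boundary \cite{AC}, so \eqref{eq:KMZ} gives
\[
\mathcal F=\sum_{g\ge2}\int_{\oM_g}e^{\sum s_l\kappa_l},\qquad
\Delta=\tfrac12\bigl(\partial_1^2F+(\partial_1F)^2\bigr)\res=\sum_{g\ge2}\int_{\oM_g}\delta\,e^{\sum s_l\kappa_l}.
\]
Mumford's formula $12\lambda=\kappa_1+\delta$ \cite{Mum} gives $60\lambda-(g+4)\delta=5\kappa_1-(g-1)\delta$. The genus $g$ part of $\Delta$ has degree $3g-4$, so
\[
\Theta:=3\sum_{g\ge2}\int_{\oM_g}\bigl(60\lambda-(g+4)\delta\bigr)e^{\sum s_l\kappa_l}=15\,\partial_{s_1}\mathcal F-(E+1)\Delta .
\]
As in the one-point computation of \cite{Pan}, we now apply the constraint $L_1$.

\begin{proposition}\label{prop:identity}
Let $G=\sum_{l\ge1}l\,s_lY_{l+1}$. Then
\begin{equation}\label{eq:identity}
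\Theta=\tfrac12\cor{P_{G;1,1}}+\Delta\cdot E\mathcal F .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:Y2} we have $z^2Y_0=3Y_1-2G$ and $z^2Y_1=5Y_2-2I(z^2G)$. Hence
\[
15Y_2-z^4Y_0=\tfrac12(4+12I)(z^2G).
\]
The chain rule gives $\cor{\partial[Y_2]}=\partial_{s_1}\mathcal F$ and $\cor{\partial[G]}=E\mathcal F$, while $L_1Z=0$ gives $\cor{\partial[z^4Y_0]}=\Delta$. The linear part of $\frac12P_{G;1,1}$ therefore contributes $15\partial_{s_1}\mathcal F-\Delta$. By \eqref{eq:leibniz} and \eqref{eq:chain}, its cubic part contributes $-\frac12\cor{\partial[G]\partial_1^2}=-E\Delta-\Delta\cdot E\mathcal F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The symbol $G$ is admissible. By Theorem \ref{thm:cubic} and (H3), both terms of \eqref{eq:identity} are non-negative. This proves \eqref{eq:main}.

The coefficient of $s_l$ in \eqref{eq:identity} is a multiple of the constant term of $\cor{P_{\eta^{2l+3};1,1}}$. It vanishes by the equality case of \eqref{eq:base}. So equality holds when $\mu$ has one part.

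Now consider a monomial $s_ls_m\mathbf s$ of degree $3g-4$, and put $P=P_{\eta^{2l+3};1,1}$ and $n=3g-4-l$. Since $G\succeq l\,s_l\,\eta^{2l+3}/(2l+3)!!$, it suffices to show that $\mathbf s$ has a positive coefficient in $\partial_{s_m}\cor P$. We saw in Section \ref{sec:step} that every $B_k(P)$ is non-negative when $b=c=1$. So \eqref{eq:rec} and \eqref{eq:DP} give
\[
\partial_{s_m}\cor P\ge(24n-8)\,v_{m,n}\,S_n .
\]
The constant term of $S_n$ is $U_{6g-3}/(6g-3)>0$. By Lemma \ref{lem:pos}(1), $\mathbf s$ has a positive coefficient in $v_{m,n}$.
\end{proof}

\subsection{Monomials in $\psi$- and $\kappa$-classes}

\begin{proof}[Proof of Corollary \ref{cor:main}]
First let $n=0$. For $h\ge1$, the number $\int\kappa_\mu\delta_h$ is a positive combination of products of $\kappa$-numbers of $\oM_{h,1}$ and $\oM_{g-h,1}$. These are non-negative because $\cor{\partial_1}\ge0$. The two inequalities then follow from Theorem \ref{thm:main}. If $\mu$ has several parts, $\int\kappa_\mu\lambda>0$ follows from strictness in \eqref{eq:main}. If it has one part, it follows from $\int\kappa_{3g-4}\,\delta_0=\frac12\cor{\tau_{3g-5}}_{g-1}>0$.

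For $n\ge1$, let $p$ forget the last point. By \cite{AC}, we have $\kappa_l=p^*\kappa_l+\psi_n^l$ and
\[
p_*\bigl(\psi_1^{d_1}\cdots\psi_n^{d_n}\bigr)=
\begin{cases}
\psi_1^{d_1}\cdots\psi_{n-1}^{d_{n-1}}\,\kappa_{d_n-1}&\text{if }d_n\ge1,\\[2pt]
\sum_{i:\,d_i\ge1}\psi_1^{d_1}\cdots\psi_i^{d_i-1}\cdots\psi_{n-1}^{d_{n-1}}&\text{if }d_n=0,
\end{cases}
\]
where $\kappa_0$ is a positive constant. So $p_*$ sends each monomial of positive degree to a non-empty sum of monomials with positive coefficients. Iterating, $\Omega$ pushes forward to a non-empty positive combination of the $\kappa_\mu$ on $\oM_g$. The projection formula gives the inequalities.

If $\Omega$ is as in \eqref{eq:Omega} with all $d_i\ge2$, this combination contains $\kappa_{d_1-1}\cdots\kappa_{d_n-1}$. The second inequality is then strict for $n\ge2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:simple}]
Apply Theorem \ref{thm:cubic} to $P_{z^{2k+1};1,1}$ and discard the products of lower derivatives of $F$, which are non-negative by (H3). This gives
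\[
\partial_{2k+1}\partial_1^2F\res\le\Bigl(4+\frac{12}{2k+3}\Bigr)\partial_{2k+3}F\res .
\]
Divide by $(2k+1)!!$ and use \eqref{eq:KMZ}. The equality for empty $\mu$ follows from the string equation and the one-point formula.
\end{proof}

\section{Applications: volumes and large genus}\label{sec:app}

\subsection{Weil--Petersson volumes}

\begin{proof}[Proof of Corollary \ref{cor:WP}]
Set $s_1=2\pi^2$ and $s_l=0$ for $l\ge2$ in the genus $g$ part of $\Theta/3$. Since $3g-4\ge2$, Theorem \ref{thm:main} gives
\[
\frac{5(3g-3)}{2\pi^2}\,V_{g,0}>\frac{g-1}2\Bigl(V_{g-1,2}+\sum_{h=1}^{g-1}V_{h,1}V_{g-h,1}\Bigr).\qedhere
\]
\end{proof}

\begin{remark}
Schumacher and Trapani \cite{ST} obtained inequalities of this shape from effective divisors. The constant $\pi^2/15\approx0.66$ has the right order of magnitude, since $V_{g-1,2}/V_{g,0}\to1$ by Mirzakhani--Zograf \cite{MiZ}.
\end{remark}

\subsection{The range of the descendent bounds}

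\begin{proof}[Proof of Proposition \ref{prop:range}]
As all $d_i\ge2$, the class $\Omega$ vanishes on the divisors of curves with a rational tail. Put $A_i=\int\Omega\psi_i$. Mumford's formula on $\oM_{g,n}$ and the constraint $L_1$ give
\[
12\int\Omega\lambda=\int\Omega\kappa_1-\sum_iA_i+\int\Omega\delta,\qquad
15\int\Omega\kappa_1=\sum_i(2d_i+1)(2d_i+3)A_i+\int\Omega\delta .
\]
Hence
\[
45\int\Omega\lambda=\sum_i(d_i-1)(d_i+3)A_i+4\int\Omega\delta .
\]
By Corollary \ref{cor:main}, the last term is $O(1/g)$ times the left-hand side. Let $A$ be the prefactor in \eqref{eq:GYZ}, evaluated at $g$ and $(d_1,\dots,d_n)$. Then, uniformly in $\Omega$, we have $A_i\sim A/(2d_i+3)$ and
\[
\int\Omega\delta_0=\tfrac12\cor{\tau_0^2\tau_{d_1}\cdots\tau_{d_n}}_{g-1}\sim2A .
\]
Therefore
\[
\operatorname{sl}(\Omega)\sim90\,\Bigl(\sum_i(d_i-1)\,\frac{d_i+3}{2d_i+3}\Bigr)^{-1}.
\]
Here $\sum_i(d_i-1)=3g-4$, and each fraction lies in $(\frac12,\frac57]$. All limit points of $g\cdot\operatorname{sl}(\Omega)$ thus lie in $[42,60]$. Conversely, take $d_2=\dots=d_n=2$ with $n/(3g)\to\xi\in[0,1]$. The limit is then $420/(7+3\xi)$, which covers the whole interval.
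\end{proof}

\appendix
\section{Table of slopes for $g=3$}
The table lists all $\kappa$-monomials of degree $5$ on $\oM_3$. Both integrals are multiplied by $2903040$. The last column is at most $60/7\approx8.571$, with equality only in the first row, as Theorem \ref{thm:main} asserts. These values are not used in the proofs.

\begin{center}
\begin{tabular}{lrrc}
\toprule
$\kappa_\mu$&$\int\kappa_\mu\kappa_1$&$\int\kappa_\mu\delta$&$\int\kappa_\mu\delta\,\big/\int\kappa_\mu\lambda$\\
\midrule
$\kappa_5$&504&1260&8.571\\
$\kappa_4\kappa_1$&6519&14973&8.360\\
$\kappa_3\kappa_2$&10728&24444&8.340\\
$\kappa_3\kappa_1^2$&73314&156618&8.174\\
$\kappa_2^2\kappa_1$&98823&209517&8.154\\
$\kappa_2\kappa_1^3$&683091&1368297&8.004\\
$\kappa_1^5$&4767039&9061605&7.863\\
\bottomrule
\end{tabular}
\end{center}

\end{document}
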